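\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Mordell--Weil groups of isotrivial abelian varieties]
{A short proof of Libgober's theorem on Mordell--Weil groups of isotrivial abelian varieties}
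\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Libgober's theorem relating the Mordell--Weil rank of an isotrivial abelian fibration over the plane with cyclic holonomy to the Alexander polynomial of its discriminant. The proof computes the order of one differential form along divisors and uses no mixed Hodge theory. It shows that the hypothesis on the singularities can be dropped and that the upper bound for the rank is always attained. For families without a smooth flat model, we deduce the underlying splitting theorem for Albanese varieties from the fact that two plane curves meet.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an isotrivial abelian variety over $\CC(x,y)$. Extending the results of \cite{CL} on elliptic curves, Libgober \cite{L} related the rank of its Mordell--Weil group $\MW(\A)$ to the topology of the complement $U=\PP^2-\Delta$ of the discriminant curve $\Delta$. His setting is the following.

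\smallskip
\noindent H1. $\A$ is the generic fiber of $(U_d\times A)/G\to U$. Here $A\neq0$ is a complex abelian variety, and $U_d\to U$ is a connected unramified Galois cover with group $G\subset\Aut A$, the holonomy group.

\noindent H2. $G$ is cyclic of order $d$, the fixed set $A^G$ is finite, and $\Delta$ is irreducible.

\noindent H3. The family in H1 extends to a flat morphism $\pi:\bar\A\to\PP^2$ with $\bar\A$ smooth and projective.
\smallskip

Let $X$ be a smooth projective model of $U_d$. Let $s$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in the Alexander polynomial of $\Delta$, and put $\phi(d)=\deg\Phi_d$. Recall that $A$ has CM type if $\End^0A=\End A\otimes\QQ$ contains a product of fields of total degree $2\dim A$.

\begin{theorem}\label{main}
Assume {\rm H1--H3}. Then
\begin{equation}\label{formula}
\rk\MW(\A)=\dim_\QQ\Hom_G\bigl(H^1(A,\QQ),H^1(X,\QQ)\bigr).
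\end{equation}
Moreover:
\begin{enumerate}
\item[1.] If the rank is positive, then $A$ has CM type, and $\End^0A$ contains a product of cyclotomic fields of total degree $2\dim A$.
\item[2.] If $A$ is simple of CM type with field $\QQ(\zeta_d)$, then $\rk\MW(\A)=s\,\phi(d)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{L}, Theorem 1.2 there, assumes in addition that the singularities of $\Delta$ have CM type (see Section \ref{splitting}). It makes three assertions. First, the rank vanishes unless $A$ has CM type and $\End^0A$ contains a cyclotomic field. Second, for $A$ as in 2 the rank is at most $s\,\phi(d)$. Third, this bound is attained if $A$ is a direct summand of $\Alb(X)$ with multiplicity $s$. All three are contained in Theorem \ref{main}.

Condition H3 is part of the statement in \cite{L}, but the argument there does not use it. It is a real restriction, which excludes some of the examples of that paper. We therefore also give an independent short proof of what holds without it.

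\begin{theorem}\label{general}
Assume {\rm H1} and {\rm H2} only.
\begin{enumerate}
\item[1.] Suppose that the singularities of $\Delta$ have CM type. Then so does $\Alb(X)$, and $\rk\MW(\A)=0$ unless $A$ has a non-zero $G$-stable abelian subvariety of CM type. In particular, if $A$ is simple and the rank is positive, then $A$ has CM type and $\QQ(\zeta_d)\subset\End^0A$.
\item[2.] If $A$ is simple of CM type with field $\QQ(\zeta_d)$, then $\rk\MW(\A)\le s\,\phi(d)$.
\item[3.] Equality holds in {\rm 2} if $A^s$ is a $G$-equivariant isogeny factor of $\Alb(X)$.
\end{enumerate}
\end{theorem}

Without H3, neither the passage to a subvariety in 1 nor the equivariance in 3 can be omitted (Example \ref{sextic}).

The proof in \cite{L} rests on a surjection from the local Albanese varieties of the singularities onto $\Alb(X)$. To obtain it one compares the mixed Hodge structures of Milnor fibers and of links of surface singularities. One then applies a Lefschetz theorem and a Mayer--Vietoris sequence to a punctured neighborhood of the branch curve. This result is used in \cite{ACL} and extended to abelian covers in \cite{Lab}. Our proof of Theorem \ref{main} needs none of these steps, nor the local Albanese varieties themselves. Besides basic facts on surfaces and abelian varieties, it quotes only the Grauert--Riemenschneider theorem. In Theorem \ref{general} these steps are replaced by B\'ezout's theorem.

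Kloosterman \cite[Theorem 1.1]{Kl} found a formula of the kind (\ref{formula}) for certain Jacobians by Thom--Sebastiani methods. He assumes a vanishing condition, whose counterpart here (Corollary \ref{vanishing}) is deduced from H3. That flatness should force such a vanishing was suggested by the theorem of Koll\'ar and Kov\'acs \cite{KK} on local freeness of higher direct images, which we do not use. The order computation in Proposition \ref{key} is a variant of the Reid--Tai calculation \cite{Reid}. Computing the irregularity of a cyclic cover from eigensheaves is standard, cf.\ \cite{Es}. The two lemmas of Section \ref{background} are known \cite{Duke,CL,L}, and we include their proofs. The need for equivariance in rank formulas for twists has been stressed by Salami \cite{Sa}.

Section \ref{background} expresses the rank in terms of $H^1(X)$. Section \ref{flat} contains the main step for Theorem \ref{main}, and Section \ref{splitting} the main step for Theorem \ref{general}. Neither depends on the other. Section \ref{proofs} completes the proofs and gives examples.

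\section{Isotrivial abelian varieties over $\CC(x,y)$}\label{background}

We assume H1 and H2 throughout.

\subsection{The cyclic cover and the holonomy}
Let $F=0$ be a reduced equation of $\Delta$, of degree $n$. Since $H_1(U,\ZZ)=\ZZ/n$, we have $d\mid n$, and $U_d$ is the part over $U$ of the surface
\[
Y=\{z^d=F\}
\]
in the total space of $\OO(n/d)$. This surface is normal, and is singular only over the singular points of $\Delta$. We take for $X$ its minimal resolution, with projection $\rho:X\to\PP^2$. The group $G$ acts on $X$ and $Y$, and fixes the curve $R=\{z=0\}\subset Y$ pointwise. We base the Albanese map of $X$ at a general point of $R$, so that it is $G$-equivariant. In an affine chart $\CC^2\subset\PP^2$ we write $f(x,y)$ for $F$.

Put $\e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $g=\dim A$. Let $\sigma$ be the generator of $G$ with $\sigma^*z=\e(1/d)z$. Choose linear coordinates $u_1,\dots,u_g$ on the universal cover of $A$ such that
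\[
\sigma^*u_i=\e(t_i)\,u_i,\qquad t_i=k_i/d,\quad 0<k_i<d .
\]
The value $k_i=0$ does not occur because $A^G$ is finite.

\subsection{The Mordell--Weil group}
Put $\HH=\Hom_G(H^1(A,\QQ),H^1(X,\QQ))$.

\begin{lemma}\label{mw}
We have $\MW(\A)\otimes\QQ=\Hom_G(\Alb(X),A)\otimes\QQ$. This is the subspace of $\HH$ formed by the morphisms of Hodge structures.
\end{lemma}

\begin{proof}
By H1, the $\CC(x,y)$-points of $\A$ are the equivariant rational maps from $X$ to $A$. Such a map is uniquely the sum of a constant in $A^G$ and the map induced by an equivariant homomorphism $\Alb(X)\to A$. Since $A^G$ is finite, the group of points is finitely generated, so the Chow trace is zero and this group is $\MW(\A)$. Finally, homomorphisms of abelian varieties correspond to morphisms of the Hodge structures on $H^1$.
\end{proof}

\subsection{The Alexander polynomial}
Let $\Gamma=\pi_1(U)$. The Alexander polynomial of $\Delta$ is the characteristic polynomial of a generator $T$ of $\Gamma/\Gamma'=\ZZ/n$ on $\Gamma'/\Gamma''\otimes\QQ=H_1(U_n,\QQ)$, where $U_n$ is the $n$-fold cyclic cover of $U$.

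\begin{lemma}\label{alex}
Suppose that $\sigma$ has characteristic polynomial $\Phi_d$ on $H^1(A,\QQ)$. Then $\dim\HH=s\,\phi(d)$. This applies when $A$ is simple of CM type with field $\QQ(\zeta_d)$.
\end{lemma}

\begin{proof}
The components of $X-U_d$ are the exceptional curves and the strict transform of $R$. Their classes in $H^2(X,\QQ)$ are independent: the exceptional curves have a negative definite intersection matrix, and $\rho^*\OO(1)$ has degree zero on them and positive degree on the remaining component. The Gysin sequence therefore gives $H^1(X,\QQ)=H^1(U_d,\QQ)$. This is the $T^d$-invariant part of $H^1(U_n,\QQ)$, so it contains the irreducible $G$-module $\QQ[T]/\Phi_d$ exactly $s$ times. The first claim follows.

In the CM case, $\sigma$ is an element of order $d$ of the field $\End^0A$, which has degree $2g=\phi(d)$. Its characteristic polynomial is therefore $\Phi_d$.
\end{proof}

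\section{Flat models and eigenvalues of the holonomy}\label{flat}

In this section we assume H3. Flatness is used only through the fact that all fibers of $\pi$ have dimension $g$.

\begin{prop}\label{key}
Suppose that $\Delta$ is singular. Then $\sum t_i<1$, and $t_i<1/2$ for all $i$. Moreover, for every affine chart, the forms $z^{-k_i}dx\wedge dy$ are regular on $\rho^{-1}(\CC^2)\subset X$.
\end{prop}

\begin{proof}
Write $\{\cdot\}$ for the fractional part, and for integers $j\ge 1$ put
\[
a(j)=\sum_i\{jt_i\},\qquad \mu=\max_{j\ge1}\frac{1-a(j)}{j}.
\]
The maximum exists and is positive, since $a(j)\ge0$ and $a(d)=0$. Consider
\[
\Omega=f^{\mu-1}\,dx\wedge dy\wedge du_1\wedge\dots\wedge du_g .
\]
A suitable tensor power of $\Omega$ is single-valued and $G$-invariant, hence a rational pluricanonical form on $\bar\A$. Zeros and poles of $\Omega$ are understood in this sense.

\smallskip
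\emph{Step 1. $\Omega$ has no poles on $\pi^{-1}(\CC^2)$.}
This is clear over $U$. Let $D$ be a component of $\pi^{-1}(\Delta)$. It has dimension $g+1$, so it dominates $\Delta$. Near a general point of $D$, write $f=h^j$, where $h$ is a local coordinate defining $D$.

Pass to the local cover with coordinate $h^{1/d}$. Setting $z=h^{j/d}$ trivializes the family off $D$. This gives a meromorphic, hence holomorphic, map from the cover to $A$. Multiplying $h^{1/d}$ by $\e(1/d)$ changes this map by $\sigma^j$, and so multiplies $du_i$ by $\e(jt_i)$. The primitive of $du_i$ vanishing at the origin transforms in the same way. It is therefore $h^{\{jt_i\}}v_i$, with $v_i$ a local holomorphic function on $\bar\A$. Thus
\[
du_i=h^{\{jt_i\}}\Bigl(dv_i+\{jt_i\}\,v_i\frac{dh}{h}\Bigr),
\qquad
dx\wedge dy=\theta\wedge df=jh^j\,\theta\wedge\frac{dh}{h},
\]
where $\theta$ is a holomorphic $1$-form, which exists near any smooth point of $\Delta$. The factor $dh/h$ can occur only once in a wedge product. Hence
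\[
\ord_D\Omega\ge j\mu+a(j)-1\ge0 .
\]

\smallskip
\emph{Step 2. The maximum $\mu$ is attained only at $j=1$.}
Suppose that $j\mu+a(j)=1$ for some $j\ge2$. Take a chart containing a singular point $P$ of $\Delta$. The normal surface $w^j=f(x,y)$ is singular over $P$, and $w^{1-j}dx\wedge dy$ has no zeros or poles on its smooth locus. Let $Z$ be its minimal resolution. There is an exceptional curve $E\subset Z$ over $P$ along which this form has order $\le0$. Indeed, otherwise $K_Z$ would be an effective non-zero exceptional divisor near the fiber over $P$. Negative definiteness would then give an exceptional curve of negative canonical degree, that is, a $(-1)$-curve.

Let $v_1,\dots,v_g$ now be coordinates on $\CC^g$, and put
\[
z=w^{j/d},\qquad u_i=w^{\{jt_i\}}v_i .
\]
A different choice of $w^{1/d}$ changes the resulting point of $Y\times A$ by a power of $\sigma^j$. These formulas thus define a holomorphic map $Z\times\CC^g\to(Y\times A)/G$, and so a meromorphic map $\psi:Z\times\CC^g\dashrightarrow\bar\A$ over $\PP^2$. Since $\bar\A$ is projective, $\psi$ is holomorphic at a general point of $E\times\CC^g$. We have
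\[
\psi^*\Omega=w^{j(\mu-1)+a(j)}\,dx\wedge dy\wedge dv=w^{1-j}\,dx\wedge dy\wedge dv,
\]
where $dv=dv_1\wedge\dots\wedge dv_g$. So $\psi^*\Omega$ has order $\le0$ along $E\times\CC^g$. But $\psi$ sends this divisor, of dimension $g+1$, into $\pi^{-1}(P)$, of dimension $g$. Hence the Jacobian determinant of $\psi$ vanishes along it, and by Step 1 so does $\psi^*\Omega$. This is a contradiction.

\smallskip
\emph{Step 3. Conclusion.}
By Step 2, $1-\sum t_i=\mu>0$ and $1-a(1)>(1-a(2))/2$. The second inequality says that
\[
\sum_i\lfloor2t_i\rfloor=2a(1)-a(2)<1,
\]
so all $t_i<1/2$. By Step 1, the pull-back of $\Omega$ to $\rho^{-1}(\CC^2)\times A$ has no poles. Hence $f^{-\sum t_i}dx\wedge dy$ has no poles on $\rho^{-1}(\CC^2)$, and neither has $f^{-t_i}dx\wedge dy=z^{-k_i}dx\wedge dy$.
\end{proof}

\begin{corollary}\label{vanishing}
If $\Delta$ is singular, no $\e(t_i)$ is an eigenvalue of $\sigma^*$ on $H^{0,1}(A)$ or on $H^{0,1}(X)$.
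\end{corollary}

\begin{proof}
The numbers $\e(t_i)$ lie in the open upper half-plane, and the eigenvalues on $H^{0,1}(A)$ are their conjugates. This proves the claim for $A$.

A local section of the $\e(-t_i)$-eigensheaf of $\rho_*\omega_X$ has the form $\varphi\,z^{-k_i}dx\wedge dy$ with $\varphi\in\CC(x,y)$. The function $\varphi$ has no poles on $U$. It has none along $\Delta$ either, since $f$ vanishes to order $d$ along $R$ and $dx\wedge dy$ only to order $d-1$. Conversely, every regular $\varphi$ gives a section, by Proposition \ref{key}. So this eigensheaf is a line bundle on $\PP^2$, and its $H^1$ is zero.

The Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{Laz} states that $R^q\rho_*\omega_X=0$ for $q>0$ whenever $\rho$ is a generically finite surjective projective morphism from a smooth variety $X$. Hence $\e(-t_i)$ is not an eigenvalue on $H^1(X,\omega_X)=H^1(\PP^2,\rho_*\omega_X)$. By Serre duality, $\e(t_i)$ is not an eigenvalue on $H^1(X,\OO_X)$.
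\end{proof}

\section{Splitting of the Albanese variety}\label{splitting}

Here H3 is not assumed. Let $P$ be a singular point of $\Delta$, with Milnor fiber $M_P$. Up to isogeny, the local Albanese variety $\Alb_P$ is the abelian variety attached to the Hodge structure $\mathrm{Gr}^W_1H^1(M_P,\QQ)$. The singularity has \emph{CM type} if $\Alb_P$ does \cite[Definitions 3.3, 3.4]{L}.

We recall what this Hodge structure is in Steenbrink's construction \cite[\S3]{St}. Take an embedded resolution of $\Delta$ in a small ball about $P$. Let $N$ be a common multiple of $d$ and of the multiplicities of $f$ along the exceptional curves, and let $W$ be the normalization of the cover $w^N=f$ of the resolved ball. Then $W$ has only cyclic quotient singularities, the curves $C\subset W$ lying over $P$ are smooth, and $\mathrm{Gr}^W_1H^1(M_P,\QQ)=\bigoplus_CH^1(C,\QQ)$. Thus $\Alb_P$ is isogenous to $\prod_C\Jac(C)$.

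\begin{theorem}[cf.\ {\cite[Theorem 4.1]{L}}]\label{albanese}
Every simple isogeny factor of $\Alb(X)$ is an isogeny factor of some $\Alb_P$.
\end{theorem}

\begin{proof}
Let $B$ be the quotient of $\Alb(X)$ by the sum of the images of all homomorphisms $\Alb_P\to\Alb(X)$, for all $P$. This sum is $G$-stable, so the Albanese map induces an equivariant map $\beta:X\to B$, whose image generates $B$. By Poincar\'e reducibility, it suffices to show that $\beta$ is constant.

\emph{Step 1. $\beta$ descends to $Y$.}
The formula $z=w^{N/d}$ maps $W$ properly onto the part of $Y$ over the ball. This map lifts to $X$ after we resolve the quotient singularities and blow up points, which adds only rational curves. So each exceptional curve of $X$ over $P$ is the image of a rational curve or of one of the curves $C$. In both cases $\beta$ contracts it, in the second by the definition of $B$. Since $Y$ is normal, $\beta$ descends to a morphism $Y\to B$.

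\emph{Step 2. This morphism is constant.}
The surface $X/G$ is normal and rational, so $H^1(X,\QQ)^G=0$ and $B^G$ is finite. The connected curve $R$ maps into $B^G$, hence to $0$. Suppose that some point of $Y$ maps to $b\ne0$. Choose a hyperplane section of $B$ through $b$ that misses $0$. Its preimage is a complete curve in $Y$ disjoint from $R$. The image of that curve in $\PP^2$ is a curve disjoint from $\Delta$, contrary to B\'ezout's theorem.
\end{proof}

\begin{remark}
The proof applies to any reduced $\Delta$. The cover may also be branched along a line transversal to $\Delta$, since this adds only rational exceptional curves. The version announced in \cite[Theorem 1.1]{L} has a further clause describing the endomorphism algebras of the factors. That clause is absent from \cite[Theorem 4.1]{L}, and we neither use nor claim it.
\end{remark}

\section{Proofs of the theorems and examples}\label{proofs}

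\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta$ is smooth, then $X=Y$ and $\rho_*\OO_X$ is a sum of line bundles. So $H^1(X,\QQ)=0$ and both sides of (\ref{formula}) vanish. If $\Delta$ is singular, Corollary \ref{vanishing} shows that every element of $\HH$ sends each $du_i$ into $H^{1,0}(X)$, and is thus a morphism of Hodge structures. Now (\ref{formula}) follows from Lemma \ref{mw}. In either case Lemma \ref{alex} gives 2.

Suppose that the rank is positive, so that $\Delta$ is singular. By Corollary \ref{vanishing}, every $G$-endomorphism of $H^1(A,\QQ)$ preserves $H^{1,0}(A)$, and so comes from $\End^0A$. Write $H^1(A,\QQ)=\bigoplus_l\QQ(\zeta_{e_l})$ as a sum of irreducible $G$-modules. The algebra $\prod_l\QQ(\zeta_{e_l})$ has dimension $2g$ and acts faithfully by $G$-endomorphisms. This proves 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Under the hypothesis of 1, $\Alb(X)$ has CM type by Theorem \ref{albanese}. If the rank is positive, Lemma \ref{mw} gives a non-zero equivariant homomorphism $\Alb(X)\to A$. Its image is $G$-stable and of CM type. If $A$ is simple, this image is $A$, and $\sigma$ generates a subfield $\QQ(\zeta_d)$ of the division algebra $\End^0A$.

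Part 2 follows from Lemmas \ref{mw} and \ref{alex}. In 3, the space $\MW(\A)\otimes\QQ$ contains $\Hom_G(A^s,A)\otimes\QQ=\QQ(\zeta_d)^s$, so the bound is attained.
\end{proof}

The first example shows that Theorem \ref{main} fails without H3.

\begin{example}\label{sextic}
Let $f=f_3^2+f_2^3$, with $f_k$ general of degree $k$, and let $d=6$. Then $\Delta$ is a sextic with six cusps, which have CM type, and $\pi_1(U)=\ZZ/2*\ZZ/3$ by \cite{Z}. The Alexander polynomial is $\Phi_6$. So $\Alb(X)$ is an elliptic curve with an automorphism of order $6$, that is, the curve $E_0:\eta^2=\xi^3+1$.

The twist $\eta^2=\xi^3+f$ has $t_1=1/6$. It has rank $2$, because $(-f_2/z^2,f_3/z^3)$ is a non-constant equivariant map $X\to E_0$. In particular $\sigma^*=\e(1/6)$ on $H^{1,0}(X)$. The twist $\eta^2=\xi^3+f^5$ has $t_1=5/6$, so its rank is $0$, although $s=1$ and $\Alb(X)\cong A$.

Next let $A=E_0\times E'$, where the elliptic curve $E'$ has no complex multiplication, and let $(t_1,t_2)=(1/6,1/2)$. The rank is $2$, although $A$ is not of CM type.
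\end{example}

\begin{example}
Let $p$ be an odd prime and $f=(x^p+y^p)^2+(y^2+1)^p$. Let $\A$ be the Jacobian of $\xi^p=\eta^2+f$, as in \cite[Corollary 1.3]{L}. Here $d=2p$, and the forms $\xi^{i-1}d\xi/\eta$ give $t_i=(p-2i)/2p$ for $1\le i\le(p-1)/2$. Their sum is $(p-1)^2/8p$, so H3 fails for $p\ge11$ by Proposition \ref{key}.

The rank is still easy to find. We have $\pi_1(U)=\ZZ/2*\ZZ/p$ by \cite{Oka}, so $s=1$. By Lemma \ref{alex}, $\HH$ has dimension one over $\QQ(\zeta_{2p})$. The point $(y^2+1,\sqrt{-1}\,(x^p+y^p))$ gives a non-constant equivariant map $X\to A$. Hence the $\QQ(\zeta_{2p})$-subspace $\MW(\A)\otimes\QQ$ is all of $\HH$, and the rank is $p-1$, as found in \cite{L}.
\end{example}

\end{document}
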